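\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmCG}{Theorem CG}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[Minimizers of every mass]{Radiality, sharp mass threshold and symmetry breaking
for Schr\"odinger-Poisson minimizers in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

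\begin{abstract}
We study constrained minimizers of Schr\"odinger-Poisson energies with repulsive Coulomb term,
with no restriction on the mass. For the Thomas-Fermi-Dirac-von Weizs\"acker energy with small
von Weizs\"acker constant, we prove that minimizers exist exactly up to a critical mass and are
all radial. Above that mass the infimum is the energy of finitely many identical radial droplets.
We also show that radiality is not a general property: for a suitable sum of powers with exponents
in $(2,3)$, there is a mass at which minimizers exist and none of them is radial.
\end{abstract}

\maketitle

This paper is about the minimization problem
\begin{equation}\label{I}
I(m)=\inf_{\substack{u\in H^1(\R^3)\\ \|u\|_{L^2}^2=m}}\E(u),\qquad
\E(u)=\frac12\int|\nabla u|^2+\la D(|u|^2)+\int F(|u|),
\end{equation}
where $\la>0$ and
$$D(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dxdy .$$
We call $\M(m)$ the set of minimizers and $I^{rad}(m)$ the infimum over radial functions.
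The choice $F(t)=-t^p/p$ gives the Schr\"odinger-Poisson-Slater (S-P-S) energy, the physical
exponent being $p=8/3$. Adding the Thomas-Fermi term $t^{10/3}$ gives the
Thomas-Fermi-Dirac-von Weizs\"acker (TFDW) energy.

For $2<p<3$ minimizers exist when the mass is small (\cite{L2}, \cite{SS}, \cite{BS}).
The TFDW energy has none when the mass is large (\cite{LO}; see also \cite{NV}, \cite{FNV}).
Georgiev, Prinari and Visciglia \cite{GPV} proved that S-P-S minimizers of small mass are radial.
In that regime the Coulomb term is a perturbation of a local problem.

If the Coulomb term is absent or attractive, reflection arguments give radiality for essentially
every $F$ (\cite{Ma}, \cite{LM}). For a repulsive term both reflection and rearrangement go in the
wrong direction. It is known that $I(m)<I^{rad}(m)$ can occur \cite{BG}, and that symmetry can break
in bounded domains \cite{R}. However, to our knowledge no non-radial minimizer of \eqref{I} has been
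found. So the basic question is:

\medskip
\centerline{\em For which masses do minimizers exist, and are they always radial?}
\medskip

For the liquid drop model, the sharp interface analogue of \eqref{I}, this question was recently
settled by Chodosh and Gianocca \cite[Theorem 1.1]{CG}. Let $P$ denote the perimeter.

\begin{thmCG}
Let $V_*=5\frac{2-2^{2/3}}{2^{2/3}-1}=3.51\ldots$. Among subsets of $\R^3$ of volume $V\le V_*$,
the minimizers of $P(E)+D(\one_E)$ are exactly the balls. For $V>V_*$ there is no minimizer.
\end{thmCG}

Our first result answers the question for the nonlinearities
\begin{equation}\label{F}
F(t)=\frac{t^q}{q-2}-\frac{t^p}{p-2},\qquad 2<p<3,\quad p<q<6.
\end{equation}
Put $e_0=\frac1{p-2}-\frac1{q-2}$ and $W(t)=F(t)+e_0t^2$. Then $W\ge0$, its zeros are $0$ and $1$,
and $W''>0$ at both. We set $\sigma=\int_0^1\sqrt{2W}$.

\begin{thm}\label{main}
Let $F$ be given by \eqref{F}. There are $\la_0,m_0>0$, depending only on $p$ and $q$, such that for
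every $0<\la<\la_0$ there is $m_*=m_*(\la)$ with the following properties:
\begin{enumerate}
\item $\M(m)\neq\emptyset$ if and only if $0<m\le m_*$;
\item every minimizer is radial up to translation, and for $m\ge m_0$ it is unique up to translation
and phase;
\item $I(m)=\min_{k\in{\mathbb N}}k\,I^{rad}(m/k)$ for every $m>0$, and $I(m_*)=2I(m_*/2)$;
\item $\la m_*\to\sigma V_*$ as $\la\to0$.
\end{enumerate}
\end{thm}

The second result shows that no theorem of the generality of \cite{Ma}, \cite{LM} can hold for
\eqref{I}. In particular the weak question raised in \cite{GPV}, whether at least one minimizer is
radial, has a negative answer once sums of powers are allowed.

\begin{thm}\label{break}
Let $\la=1$. There are a finite sum $F(t)=\sum_jc_jt^{p_j}$, with $c_j\in\R$ and $2<p_j<3$, and a mass
$m>0$ such that $\M(m)\ne\emptyset$ and $I(m)<I^{rad}(m)$. Hence no minimizer is radial about any point.
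\end{thm}

\begin{remark}
By scaling, the TFDW energy
$$\int c_W|\nabla u|^2+c_{TF}|u|^{10/3}-c_D|u|^{8/3}\,dx+D(|u|^2)$$
is the case $p=\frac83$, $q=\frac{10}3$, $\la=\frac{9c_W}{4c_{TF}c_D}$. So Theorem \ref{main} covers all
masses when $c_W$ is small. The Coulomb term is not a perturbation there: at $m_*$ it is about $70\%$
of the surface energy. The proof also gives strict subadditivity for $m<m_*$, so $\M(m)$ is then
orbitally stable by the argument of \cite{CL}.
\end{remark}

\begin{remark}
The constant $\la_0$ is not explicit. We do not decide radiality for large $\la$, nor for the pure
power $F=-t^p/p$ at every mass.
\end{remark}

\begin{remark}
Closest to Theorem \ref{main} are \cite{CG} and \cite{AAB}, where the TFDW energy is shown to
$\Gamma$-converge to the liquid drop energy. These give information only in the limit. Exact symmetry
comes from Section \ref{slicing}, a diffuse version of Fuglede's estimate \cite{Fu} (see \cite{MR} for
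a related stability result without Coulomb term).
\end{remark}

\begin{notation}
$B_r(x)$ is a ball, $B_r=B_r(0)$, and $\phi_u=|x|^{-1}*|u|^2$. The letters $c,C$ denote positive
constants that do not depend on $m$ or $\la$. Limits are taken along sequences whose index is omitted,
and we pass to subsequences freely. The dilation $u^t(x)=u(t^{-1/3}x)$ multiplies the mass by $t$.
We put $I(0)=0$ and $\SSS=\{m>0:\M(m)\ne\emptyset\}$. A mass $m$ \emph{splits} if
$I(m)=I(m')+I(m-m')$ for some $0<m'<m$. We also write
$$\A_\ep(u)=\int\frac\ep2|\nabla u|^2+\frac1\ep W(|u|),\qquad \A=\A_1,\qquad
\F(u)=\A(u)+\la D(|u|^2).$$
Since $\F(u)=\E(u)+e_0\|u\|_{L^2}^2$, the infimum of $\F$ at mass $m$ is $J(m)=I(m)+e_0m$.
Until Section \ref{last}, $F$ is given by \eqref{F} and $\la\le1$, unless otherwise stated.
\end{notation}

\section{Preliminaries and bounded masses}

We first recall a standard consequence of concentration-compactness (\cite{L1}, \cite{NV}).

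\begin{prop}\label{dich}
Let $F$ be a finite sum of powers with exponents in $(2,6)$ and $F(t)\ge-Ct^2$. Then $I$ is continuous
and subadditive. If $I(m)<0$, there is $m'\in\SSS\cap(0,m]$ with $I(m)=I(m')+I(m-m')$. In particular,
either $m\in\SSS$ or $m$ splits.
\end{prop}

\begin{proof}
Continuity follows by dilation, and subadditivity by placing two trial functions far apart.
A minimizing sequence $u_n$ is bounded in $H^1$. It does not vanish, since $I(m)<0$, so after
translations it has a weak limit $u\ne0$. The Brezis-Lieb lemma gives
$\E(u_n)=\E(u)+\E(u_n-u)+o(1)$. Hence $I(m)\ge\E(u)+I(m-m')$ with $m'=\|u\|_{L^2}^2$, and subadditivity
gives the claim.
\end{proof}

\begin{prop}\label{basic}
Let $b=\frac{p-2}{10-3p}\in(0,1)$. For every $M$ we have $I(m)\le-c_Mm^{1+2b}$ on $(0,M]$, and $I$ is
strictly decreasing. Up to a phase, each $u\in\M(m)$ is a positive $C^2$ solution of
\begin{equation}\label{EL}
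-\Delta u+W'(u)=2(\mu-\la\phi_u)u,\qquad u\le C,\qquad 0<\mu m\le\tfrac53\F(u),
\end{equation}
and
\begin{equation}\label{dil}
\F(u^t)=\F(u)+(t-1)\mu m+O\big((t-1)^2\F(u)\big)\qquad\hbox{for }\tfrac12\le t\le2 .
\end{equation}
If $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|\le2$, then
\begin{equation}\label{cut}
\la\iint\frac{(\chi_1u)^2(x)\,(\chi_2u)^2(y)}{|x-y|}\,dxdy\le C\int_{\{\chi_1\chi_2\ne0\}}u^2 .
\end{equation}
Finally, $\la m\le C$ for all $m\in\SSS$.
\end{prop}

\begin{proof}
Write $u(x)=m^{(1+3b)/2}\tilde u(m^bx)$, so that $\tilde u$ has mass $1$. With
$\gamma=m^{(q-p)(1+3b)/2}$ we get
\begin{equation}\label{scale}
m^{-1-2b}\E(u)=\int\Big(\frac12|\nabla\tilde u|^2+\gamma\frac{|\tilde u|^q}{q-2}
-\frac{|\tilde u|^p}{p-2}\Big)+\la m^{1-b}D(|\tilde u|^2).
\end{equation}
This gives the upper bound for small $m$. By subadditivity $I$ is strictly decreasing, and the bound
extends to $(0,M]$.

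Positivity, regularity and the equation are standard. Since $I$ decreases, $\mu\le e_0$. So
$F'(u)\le0$ at a maximum point of $u$, which gives $u\le C$. Under dilation the three terms of $\F$
are multiplied by $t^{1/3}$, $t$ and $t^{5/3}$. The Pohozaev identity says that the derivative of
$\F(u^t)$ at $t=1$ is $\mu m$. This proves \eqref{dil} and the bounds on $\mu$.

Inequality \eqref{cut} follows from $\E(u)\le\E(\chi_1u)+\E(\chi_2u)$, because $|F(t)|\le Ct^2$ on the
range of $u$. As in \cite{FKN}, \cite{FNV}, take $\chi_1=1$ for $x\cdot\nu\ge t+1$ and $\chi_2=1$ for
$x\cdot\nu\le t$, and integrate over $t\in\R$ and $\nu\in\Sp$. We find
$\la\iint_{|x-y|\ge2}u^2(x)u^2(y)\le Cm$. Since $u\le C$, this gives $\la(m-C)\le C$.
\end{proof}

For bounded masses we argue by perturbation, in the spirit of \cite{GPV}. No uniqueness or radial
non-degeneracy is needed for the limit problem.

\begin{prop}\label{bounded}
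For every $M$ there is $\la(M)>0$ with the following property. If $\la<\la(M)$ and $m\le M$, then $m$
does not split and every $u\in\M(m)$ is radial up to translation.
\end{prop}

\begin{proof}
\emph{First step: no splitting.}
Let $u$ have mass $m\le M$ and $\E(u)\le I(m)/2$, and put $T=\|\nabla u\|_{L^2}^2$. By Proposition
\ref{basic} and the Gagliardo-Nirenberg inequality, $T\ge c_Mm^{1+2b}\ge c_M'm^3$. Hence
$D(|u|^2)\le Cm^{3/2}T^{1/2}\le C_MT$. For $1<t\le2$ and small $\la$,
$$t^{-1}\E(u^t)-\E(u)=\tfrac12(t^{-2/3}-1)T+\la(t^{2/3}-1)D(|u|^2)\le-c(t-1)T.$$
So $I(m)/m$ is strictly decreasing on $(0,M]$, and $m$ does not split.

\emph{Second step: radiality.}
Suppose that $\la\to0$ and that $u\in\M(m)$ is positive and not radial about any point. In
\eqref{scale} we may assume that $\gamma$ converges. Then $\tilde u$ is a minimizing sequence for the
limiting local problem. That problem has negative infimum, and it is strictly subadditive by dilation.
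So by \cite{L1}, after translations, $\tilde u\to Q$ in $H^1$, where $Q>0$ solves an equation
$-\Delta Q+\omega Q=f(Q)$. The Pohozaev identity gives $\omega>0$. By \cite{GNN} we may take $Q$ radial
with $Q'<0$. We choose the translations so as to minimize $\|\tilde u-Q\|_{L^2}$; then
$\int\tilde u\nabla Q=0$.

Pick rotations $O$ with $\tilde u\circ O\ne\tilde u$, and let $w$ be $\tilde u-\tilde u\circ O$
normalized in $H^1$. It is orthogonal in $L^2$ to radial functions and to $\nabla Q$. Subtracting the
two equations gives $Lw\to0$ in $H^{-1}$, where $L=-\Delta+\omega-f'(Q)$. Multiplication by $f'(Q)$ is
compact from $H^1$ to $H^{-1}$, so $w$ converges to a non-zero element of $\ker L$. Since $Q'<0$, the
Perron-Frobenius argument of \cite{W} shows that the elements of $\ker L$ orthogonal to radial
functions are the linear combinations of the $\partial_iQ$. This is a contradiction.
\end{proof}

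\section{The sharp interface limit}

We use Modica's theorem \cite{Mo} in the following form.

\begin{prop}\label{modica}
Let $W\ge0$ be any $C^2$ function on $[0,\infty)$ with zeros $0=a_0<\dots<a_n$, such that
$W(t)\ge ct^2$ for small and for large $t$. Put $\sigma_i=\int_{a_{i-1}}^{a_i}\sqrt{2W}$. To sets
$E_n\subset\dots\subset E_1$ associate $\varrho=\sum_i(a_i^2-a_{i-1}^2)\one_{E_i}$.
\begin{enumerate}
\item Let $\ep\to0$, and let $z\ge0$ have $\|z\|_{L^2}$ and $\A_\ep(z)$ bounded. Then there are
superlevel sets $E_i$ of $z$ such that $\|z^2-\varrho\|_{L^1}\to0$,
$$\textstyle\sum_i\sigma_iP(E_i)\le\A_\ep(z)+o(1),\qquad D(\varrho)\le D(z^2)+o(1).$$
\item Let $E_n\Subset\dots\Subset E_1$ be smooth and bounded. Then there are uniformly bounded
$z_\ep\ge0$ with uniformly bounded supports such that $\int z_\ep^2=\int\varrho$, $z_\ep^2\to\varrho$
in $L^1$ and $\A_\ep(z_\ep)\to\sum_i\sigma_iP(E_i)$. They are radial if the $E_i$ are.
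\item For every $z\in H^1$,
\begin{equation}\label{small}
\|z\|_{L^2}^2\le C\big(\ep\A_\ep(z)+\A_\ep(z)^{3/2}\big).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
By the coarea formula, $\A_\ep(z)\ge\int\sqrt{2W(t)}\,P(\{z>t\})\,dt$. For (1), take $E_i=\{z>t_i\}$
with $t_i\in[a_{i-1}+\eta,a_i-\eta]$ of almost least perimeter. We have
$|z^2-\varrho|\le\eta z^2+C_\eta W(z)$, and we let $\eta\to0$ slowly. For the Coulomb term use
$z^2\ge\min(z^2,\varrho)$. Statement (2) is the construction of \cite{Mo} at each $\partial E_i$,
followed by a dilation. For (3), the coarea bound and the isoperimetric inequality give
$|\{|z|>a_1/2\}|\le C\A_\ep(z)^{3/2}$. Moreover $t^2\le CW(t)+C\one_{\{t>a_1/2\}}$.
\end{proof}

For a ball of volume $x$, the liquid drop energy $P+D$ equals $(36\pi)^{1/3}\beta(x)$, where
$\beta(x)=x^{2/3}+\frac15x^{5/3}$. The next fact is known (compare \cite{CP}).

\begin{lem}\label{two}
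If $x,y>0$ minimize $\beta(x)+\beta(y)$ among non-negative pairs with the same sum, then
$x=y\ge V_*/2$.
\end{lem}

\begin{proof}
Let $x=\xi^3$ and $y=\eta^3$ with $\xi\ne\eta$. Then $\beta'(x)=\beta'(y)$ reads
$\xi\eta(\xi+\eta)=2$. Given this, $\beta''(x)+\beta''(y)\ge0$ reads $2\xi^2\eta^2\ge\xi^4+\eta^4$,
which is false. So $x=y$, and $2\beta(x)\le\beta(2x)$ means $2x\ge V_*$.
\end{proof}

Until the end of Section \ref{slicing} we consider a sequence $(\la,m)$ with $m\in\SSS$ and
$m\to\infty$. By Proposition \ref{basic} we may assume
$$m=\tfrac{4\pi}3R^3,\qquad \la m/\sigma\to V\in[0,\infty).$$
We call $u\in C^1\cap H^1$ a \emph{droplet sequence} if $0\le u\le C$, if $u\le Ce^{-c|x|}$ for
$|x|\ge3R$, and if $u-\one_{B_R}\to0$ uniformly on $\{||x|-R|\ge\eta R\}$ for every $\eta>0$.

\begin{prop}\label{conv}
We have $V\le V_*$ and $J(m)=(4\pi\sigma(1+V/5)+o(1))R^2$. After translations, positive minimizers
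$u\in\M(m)$ form a droplet sequence.
\end{prop}

\begin{proof}
\emph{First step: a ball in the limit.}
With $z=u(R\,\cdot)$ we have $R^{-2}\F(u)=\A_{1/R}(z)+\la R^3D(z^2)$. By Proposition \ref{modica},
$R^{-2}J(m)/\sigma$ tends to the infimum of $P(E)+\frac{3V}{4\pi}D(\one_E)$ at volume $4\pi/3$, and
$z^2$ is $L^1$-close to a minimizing sequence of sets. For $V>0$ this is the liquid drop problem at
volume $V$, up to scaling.

By \cite{FL}, translates of such a sequence converge in $L^1_{loc}$ to a set of positive volume that is
a minimizer for its own volume. By Theorem CG this set is a ball, and we may assume that it is
$B_\theta$ with $0<\theta\le1$. If $V=0$, the same holds with $\theta=1$ by the isoperimetric
inequality.

From $\F(u)\le CR^2$ and \eqref{EL} we get $\mu+\la\phi_u\le C/R$, and then $|\nabla u|\le C$. There is
also $\eta_0>0$ such that $-\Delta u+e_0u\le0$ wherever $u\le\eta_0$. Hence
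\begin{equation}\label{decay}
u(x)\le C\exp\big(-c\,{\rm dist}(x,\{u\ge\eta_0\})\big).
\end{equation}

\emph{Second step: let $\eta>0$ and $a\in\{0,1\}$, and let $x_0$ be a sequence of points with
$\int_{B_{\eta R}(x_0)}|u-a|=o(R^3)$. Then $u(x_0)\to a$.}

This is a variant of the density estimate of \cite{CC}. Let $0\le w\le C$ have mass in $[m/2,2m]$.
Dilating $w$ to mass $m$ and using $\la(\phi_u+\phi_w)\le C/R$, we get
$$\A(u)\le\A(w)+\frac CR\int|u-w| .$$
Let $A(r)$ be the part of $\A(u)$ in $B_r(x_0)$, and let $4\le r\le cR$. Take $w=a$ in $B_t(x_0)$ and
$w=u$ outside $B_{t+1}(x_0)$, with linear interpolation in between. Averaging over $t\in[r/2,r-1]$ gives,
for both values of $a$,
\begin{equation}\label{cacc}
A(r/2)\le\frac Cr\int_{B_r(x_0)}\big(|\nabla u|^2+|u-a|^2\big)+\frac CR\int_{B_r(x_0)}|u-a| .
\end{equation}
We may assume $\eta\le c$. Then \eqref{cacc} gives $A(\eta R/2)=o(R^2)$.

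For general $r$, apply \eqref{cacc} with the well $a$ to which $u$ is closer on at least half of
$B_r(x_0)$. By the coarea formula and the relative isoperimetric inequality,
$|\{|u-a|>3/4\}\cap B_r(x_0)|\le CA(r)^{3/2}$. On the rest of the ball, $|u-a|^2\le CW(u)$. So
$\vartheta(r)=A(r)/r^2$ satisfies
$$\vartheta(r/2)\le C\big(r^{-1}\vartheta(r)+\vartheta(r)^{3/2}+R^{-1/2}\vartheta(r)^{1/2}\big)
\le\tfrac12\vartheta(r)+C/R ,$$
provided that $r\ge r_0$ and $\vartheta(r)\le\vartheta_0$, with fixed constants $r_0,\vartheta_0$.
By iteration,
\begin{equation}\label{clear}
A(r)=o(r^2)\quad\hbox{uniformly for }r_0\le r\le\eta R/2 .
\end{equation}
Since $|\nabla u|\le C$, we get $W(u(x_0))\to0$. The same holds uniformly on $B_{\eta R/2}(x_0)$, and
the claim follows by continuity of $u$.

\emph{Third step: $\theta=1$.}
We may assume $V>0$. Let $d=\inf\{|x|:|x|\ge2R,\ u(x)\ge\eta_0\}$. By the second step $d/R\to\infty$.
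Suppose $d<\infty$, and use \eqref{cut} with a cut in $d/2\le|x|\le d/2+1$. There is mass at least $cm$
in $B_R$, and mass at least $c$ near a point with $|x|=d$. With \eqref{decay} we get
$c\la m/d\le Cd^2e^{-cd}$, which is impossible. So $d=\infty$, and \eqref{decay} gives $\theta=1$.

Thus $B_1$ is a minimizer, which gives $V\le V_*$ and the value of $J(m)$. Moreover
$z^2\to\one_{B_1}$ in $L^1(\R^3)$. By the second step and \eqref{decay}, $u$ is a droplet sequence.
\end{proof}

Let $U:\R\to(0,1)$ solve $U'=-\sqrt{2W(U)}$ with $U(0)=\frac12$. We recall a standard fact.

\medskip
\noindent(K) \emph{Let $z\ge0$ be a sequence of functions on intervals, whose values at the left and
right endpoints tend to $1$ and $0$. Then $\liminf\int\frac12z'^2+W(z)\ge\sigma$. If this energy tends
to $\sigma$, then $z-U(\cdot-r_1)\to0$ uniformly for suitable points $r_1$.}
\medskip

Indeed, center $z$ at a point where it equals $\frac12$. Equality in
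$\frac12z'^2+W(z)\ge-\sqrt{2W(z)}\,z'$ forces local convergence to $U$, and $U$ uses up all the energy.

\begin{prop}\label{radial}
Eventually $I^{rad}(m)$ is attained by a function $v>0$ satisfying \eqref{EL}. These functions form a
droplet sequence, and $\A(v)=(4\pi\sigma+o(1))R^2$. For some $R_0=R+o(R)$ we have
$v-U(|x|-R_0)\to0$ uniformly in $\R^3$. Moreover
\begin{equation}\label{bulk}
|v-1|\le C/R,\qquad |v'(r)|\le C\min(r,1)/R\qquad\hbox{for } r=|x|\le R/4 .
\end{equation}
\end{prop}

\begin{proof}
By compactness of $H^1_{rad}\subset L^p$, the functional $\E$ has a minimizer $v\ge0$ among radial
functions of mass at most $m$. Let $m'$ be its mass. Proposition \ref{modica}(2), applied to a ball,
gives $\F(v)+e_0(m-m')\le J(m)+o(R^2)\le CR^2$. If $m'<m$, a small dilation would lower $\E(v)$. So
$m'=m$, and \eqref{EL} and \eqref{decay} follow as before.

The sets given by Proposition \ref{modica}(1) are now radial with bounded perimeter, hence uniformly
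bounded. So they converge to a minimizer, which must be $B_1$. Therefore $v^2(R\,\cdot)\to\one_{B_1}$
in $L^1$ and $\A(v)=(4\pi\sigma+o(1))R^2$.

By (K), all but $o(R^2)$ of this energy lies within distance $o(R)$ of $\partial B_R$. It follows that
$v-U(r-R_0)\to0$ uniformly for $r\ge\eta R$, for each $\eta>0$. The competitors used for
\eqref{clear} are radial when $x_0=0$, so \eqref{clear} holds for $v$ at the origin. For a radial
Lipschitz function this forces $W(v)\to0$ uniformly on $B_{cR}$. Hence the convergence is uniform in
$\R^3$.

Finally, on $B_{R/2}$ we have $-\Delta(v-1)+a(x)(v-1)=O(1/R)$ with $c\le a\le C$. The maximum principle
gives $|v-1|+|\Delta v|\le C/R$ on $B_{R/3}$, and \eqref{bulk} follows.
\end{proof}

\section{The slicing argument}\label{slicing}

Let $v$ be as in Proposition \ref{radial}, with multiplier $\mu$, and put $h=2(\mu-\la\phi_v)$.
By Newton's theorem
\begin{equation}\label{h}
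|h|+|(r^2h)''|\le C/R,\qquad |h'|\le C/R^2,\qquad R^2h'(R)\to2\sigma V.
\end{equation}
For functions on $(0,\infty)$ we set $\|z\|^2=\int_0^\infty z^2r^2dr$ and
$$a(z)=\int_0^\infty\big(\tfrac12z'^2+W(z)\big)r^2dr,\qquad
\LL(z)=a(z)-\frac12\int_0^\infty hz^2r^2dr .$$
The \emph{rays} of $u\ge0$ are the functions $u_n(r)=u(rn)$, $n\in\Sp$. We denote by $\nabla_n$ the
gradient on $\Sp$. Expanding $D$ around $v^2$ gives the identity
\begin{multline}\label{ident}
\F(u)-\F(v)-\mu(\|u\|_{L^2}^2-m)\\
=\int_{\Sp}\Big(\LL(u_n)-\LL(v)+\frac12\int_0^\infty|\nabla_nu_n|^2dr\Big)dn+\la D(u^2-v^2).
\end{multline}

Extend $v$ by $v(0)$ for $r<0$, and let $v_s(r)=v(r-s)$. Fix a function $\Psi$ with $\Psi(0)=0$,
$\Psi'\in C_c^\infty(0,1)$, $0\le\Psi'\le\sqrt{2W}$ and $\Psi(1)\ge0.99\,\sigma$. For a ray $z$ of a
droplet sequence we define
$$s=\frac1{\Psi(1)}\int_0^\infty\big(\Psi(z)-\Psi(v)\big)dr,\qquad \zeta=z-v_s,\qquad
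K(z)=\int_0^\infty\Psi'(z)^2dr .$$
Then $s=o(R)$ uniformly in the direction, and
\begin{equation}\label{orth}
\int_0^\infty\big(\Psi(z)-\Psi(v_s)\big)dr=0 .
\end{equation}
We call the ray \emph{good} if $\sup|\zeta|\le\kappa$, and \emph{bad} otherwise. The small constant
$\kappa>0$ is fixed in the next proof.

\begin{prop}\label{rays}
We have
\begin{equation}\label{mu}
\mu R\to\sigma(2+V).
\end{equation}
Uniformly over the good rays of a droplet sequence, $K(z)\le1.01\,\sigma$ and
\begin{gather}
\LL(z)-\LL(v)\ge-\tfrac\sigma2(2+V+o(1))s^2+c\|\zeta\|^2,\label{good}\\
R^{-j}\int_0^{r_1}(z^2-v^2)r^jdr=s+o(|s|+\|\zeta\|).\label{mom}
\end{gather}
Here $j\in\{2,3\}$ and $(1+\eta)R\le r_1\le\infty$, for any fixed $\eta>0$. Uniformly over the bad rays,
\begin{equation}\label{bad}
a(z)\ge(\sigma+c)R^2,\qquad\LL(z)-\LL(v)\ge cR^2(1+K(z)).
\end{equation}
\end{prop}

\begin{proof}
\emph{First step: the energy of $v_s$.}
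With $e=\frac12v'^2+W(v)$ we have
$$\ell(s):=\LL(v_s)=\int_{-s}^\infty\big(e(r)-\tfrac12h(r+s)v(r)^2\big)(r+s)^2dr.$$
The weight vanishes to second order at the lower limit, so $\ell$ is $C^2$ and no boundary terms
appear. Multiplying the equation of $v$ by $r^2v'$ gives $\ell'(0)=0$, that is
$2\int er\,dr=\frac12\int(r^2h)'v^2dr$. By Proposition \ref{radial} and \eqref{h}, this yields
$Rh(R)\to4\sigma$. Since $R\la\phi_v(R)\to\sigma V$, we obtain \eqref{mu}. In the same way, for $s=o(R)$,
$$\ell''(s)=2\int_{-s}^\infty e\,dr-\frac12\int_0^\infty(r^2h)''v_s^2\,dr
=2\sigma-\frac12(r^2h)'(R)+o(1)=-\sigma(2+V)+o(1),$$
where \eqref{bulk} controls $e$ for $r\le R/4$. Hence
$$\LL(v_s)-\LL(v)=-\tfrac\sigma2(2+V+o(1))s^2 .$$

\emph{Second step: the linear term.}
Let $g=-v_s''-\frac2rv_s'+W'(v_s)-hv_s$. For $r>\max(s,0)$,
$$g(r)=\frac{2s}r\,\frac{v'(r-s)}{r-s}+\big(h(r-s)-h(r)\big)v_s(r).$$
By \eqref{bulk}, the first term is $O(|s|/(Rr))$ when $r-s\le R/4$. Elsewhere it is
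$O(|s||v_s'|/R^2)$. The second term is $O(|s|v_s/R^2)$. For $0<r<s$ we have $g=O(1/R)$. Altogether
$\|g\|\le C|s|R^{-1/2}$.

\emph{Third step: the quadratic term.}
The operator $-\partial^2+W''(U)$ on $\R$ is non-negative, and $0$ is a simple isolated eigenvalue with
eigenfunction $U'$. Since $\int\Psi'(U)U'\ne0$,
$$\int_\R\xi'^2+W''(U)\xi^2\ge c\int_\R\xi^2-C\Big(\int_\R\Psi'(U)\xi\Big)^2 .$$
We use this with $U$ translated by $R_0+s$ and with $\xi=r\zeta\one_{\{r>0\}}$. Note that
$\int\xi'^2=\|\zeta'\|^2$.

On a good ray, $z$ and $v_s$ are within $\kappa+o(1)$ of this translate of $U$. For small $\kappa$, the
integrand in \eqref{orth} is therefore supported in an interval of bounded length, on which
$r=R+o(R)$. So \eqref{orth} gives $|\int\Psi'(U)\xi|\le(C\kappa+o(1))\|\zeta\|$. Since $W''$ is
continuous and $h\to0$, Taylor's formula gives, for small $\kappa$,
$$\LL(z)-\LL(v_s)\ge-\|g\|\,\|\zeta\|+2c\|\zeta\|^2\ge c\|\zeta\|^2-Cs^2/R .$$
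This proves \eqref{good}. Also $K(z)\le\int2W(U)+C\kappa+o(1)\le1.01\,\sigma$ for small $\kappa$.

For \eqref{mom}, an integration by parts shows that the derivative in $s$ of
$R^{-j}\int_0^{r_1}v_s^2r^jdr$ is $1+o(1)$. By the Cauchy-Schwarz inequality,
$R^{-j}\int|z^2-v_s^2|r^jdr\le CR^{-1/2}\|\zeta\|$.

\emph{Fourth step: bad rays.}
Suppose $a(z)\le(\sigma+o(1))R^2$. Apply (K) on $[(1-\eta)R,(1+\eta)R]$, with $\eta\to0$ slowly. It shows
that $z-U(\cdot-r_1)\to0$ uniformly on $(0,\infty)$. Then $s=r_1-R_0+o(1)$ and $\sup|\zeta|\to0$. So bad
rays have $a(z)\ge(\sigma+c)R^2$. For every ray, \eqref{h} gives
$\LL(z)-\LL(v)=a(z)-\sigma R^2+o(R^2)$. Finally $K(z)\le Ca(z)/R^2$, since $\Psi'(z)=0$ for $r\le R/2$.
\end{proof}

\begin{prop}\label{sym}
Eventually every positive $u\in\M(m)$ is a translate of $v$.
\end{prop}

\begin{proof}
By Proposition \ref{conv} we may assume that $u$ is a droplet sequence. After a further translation of
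size $o(R)$, we may also assume $\int xu^2=0$. The shift $s$ of the ray $u_n$ is a $C^1$ function of
$n$, and
$$\Psi(1)^2|\nabla_ns|^2\le K(u_n)\int_0^\infty|\nabla_nu_n|^2dr .$$
Let $G$ and $G^c$ be the sets of good and bad directions, and put
$$X=\int_G\|\zeta\|^2dn+\int_{G^c}\big(R^2+R|\nabla_ns|\big)dn .$$
The left side of \eqref{ident} is non-positive and $D(u^2-v^2)\ge0$. On $G^c$ we use \eqref{bad} and
$R^2K+|\nabla_ns|^2/K\ge2R|\nabla_ns|$. On $G$ we use \eqref{good} and $0.99^2/1.01>0.97$. We get
\begin{equation}\label{fug}
\frac\sigma2\Big(0.97\int_G|\nabla_ns|^2-(2+V+o(1))\int_{\Sp}s^2\Big)+cX\le0 .
\end{equation}

Let $\tilde s$ be the projection of $s$ on the spherical harmonics of degree at least $2$. The functions
$u$ and $v$ have the same mass and the same barycenter. We apply \eqref{mom} with $r_1=\infty$ on $G$.
On $G^c$ both $s$ and the left side of \eqref{mom} are $o(R)$. Hence
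$$\int(s-\tilde s)^2=o\Big(\int s^2+X\Big).$$
Let $-\Delta_{\Sp}\varphi=\tilde s$. Then $6\int|\nabla_n\varphi|^2\le\int\tilde s^2$ and
$\sup|\nabla_n\varphi|\le C\sup|s|=o(R)$. Split the integral in
$\int\tilde s^2=\int\nabla_ns\cdot\nabla_n\varphi$ between $G$ and $G^c$. This gives
$$6\int\tilde s^2\le\int_G|\nabla_ns|^2+o(X).$$
Now $0.97\cdot6=5.82>2+V_*\ge2+V$. So \eqref{fug} forces $s=0$ and $X=0$, that is $u=v$.
\end{proof}

The same identity gives a strict convexity property of $J$.

\begin{prop}\label{convex}
Assume $V>1$. Let $m'\in\SSS$, for the same values of $\la$, with $m'\ne m$ and $m'/m\to1$. Then
eventually $J(m')>J(m)+\mu(m'-m)$.
\end{prop}

\begin{proof}
By Proposition \ref{sym}, $J(m)=\F(v)$ and $J(m')=\F(z)$, where $z$ is the radial minimizer of mass
$m'$. By Proposition \ref{radial} and \eqref{bad}, $z$ is a good ray. Newton's theorem and \eqref{mom}
give
\begin{align*}
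\la D(z^2-v^2)&\ge\frac\la2\int_{(1+\eta)R}^\infty\Big(4\pi\int_0^{r_1}(z^2-v^2)r^2dr\Big)^2
\frac{dr_1}{r_1^2}\\
&=4\pi\,\frac{3\sigma V}{2(1+\eta)}\,s^2+o(s^2+\|\zeta\|^2).
\end{align*}
For small $\eta$ we have $3V/(1+\eta)>2+V$. By \eqref{good}, the right side of \eqref{ident} is then at
least $c(s^2+\|\zeta\|^2)$. This is positive because $z\ne v$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\emph{First step: radiality.}
Proposition \ref{sym} applies to every sequence of masses in $\SSS$ tending to infinity. So there is
$m_0$ such that, for $m\ge m_0$, the minimizer is radial and unique up to translation and phase.
Proposition \ref{bounded} with $M=m_0$ completes the proof of (2).

\medskip
\emph{Second step: let $\la\to0$, and let $m'\ge m''$ in $\SSS$ satisfy $J(m'+m'')=J(m')+J(m'')$. Then
eventually $m'=m''$, and $\liminf\la m'/\sigma\ge V_*/2$.}

By Proposition \ref{bounded}, $m'\to\infty$. Dilating the minimizer of mass $m'$ gives
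$$J(m'')=J(m'+m'')-J(m')\le Cm''(m')^{-1/3}.$$
Then \eqref{small} with $\ep=1$ gives $1\le C(m')^{-1/3}+C(m''/m')^{1/2}$. Hence $m''\ge cm'$.

Let $V'$ and $V''$ be the limits of $\la m'/\sigma$ and $\la m''/\sigma$. Proposition \ref{conv} gives the
asymptotics of $J(m')$ and $J(m'')$. Proposition \ref{modica}(2) bounds $J(m'+m'')$ by the energy of any
one or two distant balls of that total volume. If $V'=0$, comparison with one ball contradicts the
strict concavity of $x^{2/3}$. So $V',V''>0$, and Lemma \ref{two} gives $V'=V''\ge V_*/2>1$.

Let $\mu'$ and $\mu''$ be the two multipliers. By subadditivity, transferring mass from one minimizer to
the other cannot lower the sum of the energies. So \eqref{dil} gives $\mu'=\mu''$. If $m'\ne m''$, we
apply Proposition \ref{convex} in both directions and add the two inequalities. This gives $0>0$.

\medskip
\emph{Third step: decomposition into equal droplets.}
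Let $\la$ be small and $m>0$. Repeated use of Proposition \ref{dich} gives $m_1,m_2,\ldots\in\SSS$ with
$$I(m)=\sum_{j\le k}I(m_j)+I\Big(m-\sum_{j\le k}m_j\Big).$$
By subadditivity, any two of them satisfy the hypothesis of the second step. So they are all equal, and
the process stops. Thus
\begin{equation}\label{equal}
I(m)=kI(m/k),\qquad m/k\in\SSS,
\end{equation}
for some $k$. Together with (2) and subadditivity, this proves the first formula in (3).

If $m$ splits, we apply the same process to both parts. Then \eqref{equal} holds with $k\ge2$, and the
second step gives, as $\la\to0$,
\begin{equation}\label{size}
\frac{\la m}{k\sigma}\ge\frac{V_*}2-o(1).
\end{equation}

\medskip
\emph{Fourth step: for small $\la$, if $m_1$ splits and $m_2>m_1$, then $m_2\notin\SSS$.}

Suppose that this fails along a sequence $\la\to0$. By Proposition \ref{conv} and \eqref{size}, both
$\la m_i/\sigma$ tend to $V_*$, and $J(m_1)=2J(m_1/2)$ with $m_1/2\in\SSS$. Let $\mu_1$ and $\mu_2$ be the
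multipliers at the masses $m_1/2$ and $m_2=\frac{4\pi}3R^3$. We dilate the first minimizer to mass
$m_2/2$ and the second to mass $m_1$. By \eqref{dil} and $J(m_2)\le2J(m_2/2)$,
$$\mu_2-o(1/R)\le\frac{J(m_2)-J(m_1)}{m_2-m_1}\le\mu_1+o(1/R).$$
By \eqref{mu}, this gives $2+V_*\le2^{1/3}(2+V_*/2)$. But the left side exceeds $5.5$ and the right side
is less than $4.8$.

\medskip
\emph{Fifth step: conclusion.}
Let $m_*=\sup\SSS$, which is finite by Proposition \ref{basic}. By the fourth step no $m<m_*$ splits, so
$(0,m_*)\subset\SSS$ by Proposition \ref{dich}. As $m\uparrow m_*$, radial minimizers converge weakly in
$H^1$ and strongly in $L^p$. The limit has mass at most $m_*$ and energy at most $I(m_*)$. Since $I$ is
strictly decreasing, the limit belongs to $\M(m_*)$. This proves (1).

Every $m>m_*$ splits. So (4) follows from \eqref{size} and Proposition \ref{conv}. For $m$ slightly above
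$m_*$ and small $\la$, \eqref{size} forces $k=2$. By continuity $I(m_*)=2I(m_*/2)$. \hfill$\Box$

\section{Proof of Theorem \ref{break}}\label{last}

We use a potential with a second liquid phase, slightly denser than the first. The Coulomb field pushes
the denser phase to the surface of the drop. We tune the parameters so that a small patch of it lowers
the energy, while no spherical shell does.

\medskip
\emph{First step: the limit functional.}
In this section $B=B_R$ is the ball of volume $3<V_*$, and $S=4\pi R^2=9/R$. For $\delta,\tau>0$ put
$$K=\frac1{6\delta R},\qquad c_1=\frac S{324},\qquad\alpha=\sqrt{8\tau S(K+c_1)} .$$
We first fix $\delta$ small and then let $\tau\to0$, so that $\alpha<2/R$. For sets $E_2\subset E_1$ with
$y=\delta|E_2|$ and $|E_1|+y=3$, define
$$\G(E_1,E_2)=P(E_1)+\tau P(E_2)+\Big(\frac2R-\alpha\Big)y+D(\one_{E_1}+\delta\one_{E_2}).$$
Let $B^y$ be the centered ball of volume $3-y$, and let $R_y$ be its radius. If $E\subset B^y$ and
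$\delta|E|=y$, Newton's theorem gives
\begin{multline}\label{newton}
P(B^y)+D(\one_{B^y}+\delta\one_E)\\
=\Theta(y)+\frac{2\pi\delta}3\int_E(R_y^2-|x|^2)\,dx+D(\delta\one_E)-\frac{y^2}{2R_y},
\end{multline}
where
$$\Theta(y)=S\big(\xi^{2/3}+\tfrac12\xi^{-1/3}+\tfrac1{10}\xi^{5/3}\big),\qquad\xi=1-y/3 .$$
We have $\Theta(0)=P(B)+D(\one_B)$, and
\begin{equation}\label{Theta}
\Theta'(0)=-\frac2R,\qquad\Theta''(y)=\frac S{81}\,\xi^{-7/3}\big(1+(1-\xi)^2\big)\ge4c_1 .
\end{equation}

\medskip
\emph{Second step: $\inf\G<\Theta(0)$ for small $\tau$.}
Let $E_1=B^y$. Let $E_2$ be the part of a thin outer layer of $B^y$ that lies over a spherical cap of
area fraction $\theta$. We choose its thickness so that $y=\theta t$, where $t=\alpha/(2K+2c_1)$.

As $\tau\to0$ we have $P(E_2)\to2\theta S$ and $D(\delta\one_{E_2})\le C\theta^{-1/2}y^2$. The integral
term in \eqref{newton} is $(K+o(1))y^2/\theta$. Therefore
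$$\G-\Theta(0)\le\theta\big[(2S+o(1))\tau-\alpha t+(K+C\sqrt\theta+o(1))t^2\big]
=\theta\,\big(C\sqrt\theta-c_1+o(1)\big)t^2 .$$
This is negative if $\theta$ is a small fixed number. After a small modification we may assume that
$E_2$ is smooth and $E_2\Subset E_1$.

\medskip
\emph{Third step: $\G\ge\Theta(0)$ on radial pairs, for small $\delta$ and then small $\tau$.}
Suppose that there are radial pairs with $\G<\Theta(0)$ along a sequence $\tau\to0$. Then
$P(E_1)+D(\one_{E_1})\le\Theta(0)$ and $3/(1+\delta)\le|E_1|\le3$. Radial sets of bounded perimeter and
volume are precompact in $L^1$. So by Theorem CG, the set $H=B^y\setminus E_1$ has arbitrarily small
measure when $\delta$ is small.

The boundary of $E_1$ consists of its outer sphere and the boundary of its holes. Hence
$P(E_1)\ge P(B^y)+c|H|^{2/3}$. Choose a radial set $E\subset B^y$ with $|E|=|E_2|$ and
$|E\setminus E_2|\le|H|$. Replacing $(E_1,E_2)$ by $(B^y,E)$ changes the Coulomb term by at most $C|H|$.
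Moreover $D(\delta\one_E)\ge y^2/(2R_y)$. By \eqref{newton} and \eqref{Theta},
\begin{equation}\label{lower}
0>\G-\Theta(0)\ge\tau P(E_2)-\alpha y+2c_1y^2+\frac{2\pi\delta}3\int_E(R_y^2-|x|^2)\,dx+c|H|^{2/3}.
\end{equation}
It follows that $0<y\le C\alpha$ and $|H|=o(y)$, and that half of $E$ lies within distance $C\alpha$ of
$\partial B^y$. So $E_2$ has an annular component that comes within $o(1)$ of $\partial B$. This
component is thin because $|E_2|\to0$. Hence $P(E_2)\ge2S-o(1)$.

The integral term in \eqref{lower} is smallest when $E$ is the outer shell of $B^y$, so it is at least
$(K-o(1))y^2$. Thus
$$0>(2S-o(1))\tau-\alpha y+(K+2c_1-o(1))y^2 .$$
By the choice of $\alpha$, this polynomial in $y$ has negative discriminant. This is a contradiction.

\medskip
\emph{Fourth step: the nonlinearity.}
Let $b=\sqrt{1+\delta}<\frac32$, $k\in{\mathbb N}$ and $a=\frac1{2k+3}$. We now take
$$W(t)=C_k\,t^2(t^a-1)^{2k}(t^a-b^a)^2,$$
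with $C_k$ chosen so that $\int_0^1\sqrt{2W}=1$. Both $|t^a-1|$ and $|t^a-b^a|$ are at most $a(b-1)$ on
$[1,b]$, and at least $a/2$ on $[0,\frac12]$. So $\tau:=\int_1^b\sqrt{2W}\to0$ as $k\to\infty$. We fix $k$
so large that the second and third steps apply, and we set
$$g(t)=\delta\Big(\frac2R-\alpha\Big)\frac{t^2(t^a-1)^2}{b^2(b^a-1)^2},\qquad
\G_\ep(z)=\A_\ep(z)+\int g(|z|)+D(|z|^2).$$
Notice that $g\ge0$, $g(0)=g(1)=0$ and $g(b)=\delta(2/R-\alpha)$.

Let $J_\ep(m)$ and $J^{rad}_\ep(m)$ be the infima of $\G_\ep$ at mass $m$, over all functions and over
radial ones. We apply Proposition \ref{modica}(2) to the pair from the second step. We apply Proposition
\ref{modica}(1) to radial functions, whose superlevel sets converge in $L^1$ to an admissible radial
pair. This gives
\begin{equation}\label{gap}
\limsup_{\ep\to0}J_\ep(3)<\Theta(0)\le\liminf_{\ep\to0}J^{rad}_\ep(3).
\end{equation}
Moreover
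$$\G_\ep(\sqrt\ep\,u)=\ep^2\E(u)+e_\ep\|\sqrt\ep\,u\|_{L^2}^2,$$
where $e_\ep\ge c/\ep$ and $\E$ has $\la=1$ and $F(t)=\sum_{j=1}^{2k+2}c_jt^{2+ja}$. All these exponents
lie in $(2,3)$. For small $\ep$ and $m=3/\ep$, \eqref{gap} gives $I(m)<0$ and $I(m)<I^{rad}(m)$.

\medskip
\emph{Fifth step: existence.}
By Proposition \ref{dich}, it remains to exclude that
$$J_\ep(3)=J_\ep(m')+J_\ep(3-m'),\qquad 0<m'\le\tfrac32,$$
along a sequence $\ep\to0$. If this holds, dilation gives $J_\ep(m')\le C_0m'$, with an absolute
constant $C_0$. Then \eqref{small} shows that $m'$ tends to some $x>0$.

Put $\tilde\beta(x)=(36\pi)^{1/3}\beta(x/(1+\delta))$. Proposition \ref{modica}(1) and Theorem CG, applied
to the sets $E_1$, give
$$\tilde\beta(x)\le C_0x,\qquad\tilde\beta(x)+\tilde\beta(3-x)\le\Theta(0)=(36\pi)^{1/3}\beta(3).$$
The first inequality gives $x\ge x_0$, with an absolute constant $x_0>0$. Since $3<V_*$, Lemma \ref{two}
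shows that $\beta(x)+\beta(3-x)>\beta(3)$ on $[x_0,\frac32]$. So the second inequality fails if $\delta$
was chosen small enough. Hence $\M(3/\ep)\ne\emptyset$ for small $\ep$. \hfill$\Box$

\end{document}
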